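\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\presar}{\langle \scrA \mid \scrR \rangle}
\newcommand{\presbs}{\langle \scrB \mid \scrS \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Isomorphisms and Cancellativity of Small Overlap Monoids]
{Short Proofs for Isomorphisms and Cancellativity of Small Overlap Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give short proofs, directly from the definitions, of two theorems of
Kambites. The first provides every $C(2)$ monoid with a canonical
presentation, and so solves the isomorphism problem for these monoids. The
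second characterises the $C(4)$ presentations of left cancellative monoids.
Our proof of the second consists of two inductions on the length of a
derivation, and uses neither overlap prefixes nor diagrams. It needs only
the condition $C(3)$, and we show that $C(2)$ is not enough.
\end{abstract}

\section{Introduction}

The small overlap conditions $C(m)$ restrict the factors which the relation
words of a monoid presentation can share. They go back to Remmers
\cite{Remmers71,Remmers80}, who used planar diagrams to solve the word
problem under $C(3)$; see also \cite{Higgins92}. Kambites
\cite{K_word,K_note} later developed a combinatorial theory of $C(4)$
presentations, based on the notion of a clean overlap prefix.

In \cite{K_uniform} Kambites proved two main theorems on the abstract
structure of these monoids. One says that a $C(2)$ monoid essentially
determines its presentation; he credits Jackson with anticipating some of
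the ideas. The other says that a $C(4)$ equivalence presentation defines a
left cancellative monoid precisely when the two sides of each non-trivial
relation start with different letters. The proof of the latter imports three
results on overlap prefixes from \cite{K_note}, among them a description in
six cases of when two words are equivalent.

Related sufficient conditions for cancellativity are known. Adian
\cite{Adian66} treated presentations whose left graph has no cycles, and
Dehornoy \cite{Dehornoy18} obtained the same condition on first letters
under hypotheses concerning subword reversing. Closest to our setting is a
theorem of Guba \cite{Guba94}, continuing work of Kashintsev
\cite{Kashintsev92} (see \cite{Weiss09} for this formulation). It says that
a $C(3)$ semigroup embeds in a group if no relation word is repeated and the
two sides of each relation differ in both their first and their last
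letters. This is proved with group diagrams, and does not cover one-sided
cancellativity or repeated relation words.

Here we prove both of Kambites' theorems without appeal to any earlier small
overlap theory. Section~\ref{sec_prelim} contains the definitions and one
elementary lemma. In Section~\ref{sec_iso} we obtain the canonical
presentation. The argument is a shortening of the original one, in which
words that are alone in their equivalence classes control both the
generators and the relations. We also make explicit a necessary proviso
about trivial relations.

Section~\ref{sec_canc} contains the main simplification. We replace the
whole theory of overlap prefixes by one lemma, proved by looking at the
leftmost step of a derivation. The cancellativity criterion follows under
$C(3)$ in place of $C(4)$; we know of no earlier statement of it in this
generality. The asymptotic results of \cite{K_uniform} are applications of
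the two theorems, and we do not repeat their counting arguments.

\section{Small Overlap Presentations}\label{sec_prelim}

Let $\presar$ be a monoid presentation, so that
$\scrR \subseteq \scrA^* \times \scrA^*$. Presentations may be infinite,
except when they are the input to an algorithm. A \textit{relation word} is
a side of some relation, and a relation is \textit{trivial} if its sides
are equal.

A \textit{step} $pxq \to pyq$ replaces $x$ by $y$, where $x \neq y$ and
$(x,y)$ or $(y,x)$ lies in $\scrR$. Its \textit{position} is $|p|$, and it
is \textit{initial} if $p$ is empty. A \textit{derivation} is a finite
sequence of consecutive steps, and its \textit{length} is the number of
steps. Any derivation can be reversed. We write $u \equiv v$ if some
derivation leads from $u$ to $v$, and $u \equiv_n v$ if one of length at
most $n$ does. The class of $u$ in the monoid presented is $[u]_\scrR$. We
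call a word \textit{rigid} if it is equivalent to no other word.

A \textit{piece} is a word which is empty, or is a factor of two different
relation words, or occurs at two different positions in one relation word.
Thus a factor of a relation word which is not a piece determines both that
relation word and its own position there. The condition $C(m)$ requires that
no relation word be a product of fewer than $m$ pieces. In particular, under
$C(2)$ no relation word is empty or a piece. A presentation is
\textit{strongly} $C(m)$ if, in addition, no relation word is repeated among
the sides of the relations.

In an \textit{equivalence presentation}, $\scrR$ is an equivalence relation
on the set of relation words. Passing from any presentation to its
\textit{equivalence closure}, the least such relation containing $\scrR$,
changes neither the monoid nor the relation words, and so preserves $C(m)$.

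\begin{lemma}\label{lemma_basic}
In a $C(2)$ presentation:
\begin{itemize}
\item[(i)] a proper factor of a relation word is rigid, and is not a
relation word;
\item[(ii)] any word equivalent to a relation word is a relation word.
\end{itemize}
\end{lemma}
\begin{proof}
A relation word lying properly inside another would be a piece. Hence no
step applies to a proper factor of a relation word, and any step applied to
a relation word replaces all of it by another relation word.
\end{proof}

\section{Canonical Presentations and Isomorphisms}\label{sec_iso}

A presentation is \textit{generator-minimal} if no letter is equivalent to a
word in the remaining letters. We call a relation word \textit{idle} if it
is a side only of trivial relations. A \textit{canonical} presentation is a
generator-minimal $C(2)$ equivalence presentation with no idle words.

Idle words have no effect on the monoid, but uniqueness statements must
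exclude them. Indeed, $\langle a \mid (aa,aa) \rangle$ and
$\langle a \mid \varnothing \rangle$ are both generator-minimal $C(2)$
equivalence presentations of the free monoid of rank one. The inclusion and
uniqueness statements in \cite[Section~3]{K_uniform} should be read with
this proviso.

\begin{proposition}\label{prop_exists}
For $m \geq 2$, every $C(m)$ presentation can be converted into a canonical
$C(m)$ presentation of the same monoid. For finite presentations the
conversion is effective.
\end{proposition}
\begin{proof}
Take the equivalence closure. In each class of relation words choose a
representative, of length at least $2$ if possible. Delete every other
one-letter word $a$ of the class, both from the class and from the alphabet.
This does not change the monoid: by Lemma~\ref{lemma_basic}(i) the letter
$a$ occurs in no other relation word, so substituting the representative for
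$a$ turns each relation involving $a$ into one already present. Finally,
discard the classes which now have just one member.

No relation word has been added, so $C(m)$ still holds. None of those left
is idle or has length less than $2$. Hence every letter is rigid, and the
presentation is generator-minimal.
\end{proof}

The next result is \cite[Theorem~3.6]{K_uniform}.

\begin{theorem}\label{thm_inclusion}
Suppose that $\presar$ and $\presbs$ are generator-minimal, that the first
is $C(2)$ and the second is an equivalence presentation, and that $\sigma$
is an isomorphism from the first monoid to the second. Then exactly one
morphism $\hat\sigma : \scrA^* \to \scrB^*$ satisfies
$[\hat\sigma(a)]_\scrS = \sigma([a]_\scrR)$ for all $a \in \scrA$. It maps
$\scrA$ bijectively to $\scrB$, and sends each non-trivial relation of
$\scrR$ to a relation of $\scrS$. If $\scrR$ has no idle words, it sends all
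of $\scrR$ into $\scrS$.
\end{theorem}
\begin{proof}
Every $a \in \scrA$ is rigid. Otherwise some non-trivial relation would have
sides $a$ and $w$; by Lemma~\ref{lemma_basic}(i) the word $w$ would not
contain $a$, contradicting generator-minimality.

Identify the two monoids by $\sigma$, and represent each $b \in \scrB$ by a
word $w_b \in \scrA^*$. Each $a \in \scrA$ is equivalent to a product of the
words $w_b$. Being rigid, it equals that product, so $a = w_b$ for some $b$.
Choose such a $b$ for each $a$. The chosen letters are distinct and generate
the monoid, so they exhaust $\scrB$. This defines $\hat\sigma$, and we use
it to identify $\scrA$ with $\scrB$. Now $\scrR$ and $\scrS$ generate the
same congruence on $\scrA^*$, and so have the same rigid words. In
particular $\hat\sigma$ is unique, since letters are rigid.

Let $(u,v) \in \scrR$ with $u \neq v$, and take a derivation from $u$ to $v$
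using $\scrS$. By Lemma~\ref{lemma_basic}, each word in it is a relation
word of $\scrR$ and has only rigid proper factors. A step cannot replace a
rigid factor, so every step replaces the whole word. As $\scrS$ is an
equivalence relation, it contains $(u,v)$, and therefore also $(u,u)$ and
$(v,v)$.
\end{proof}

\begin{corollary}\label{cor_unique}
A monoid with a $C(2)$ presentation has exactly one canonical presentation,
up to renaming the generators. This satisfies every condition $C(m)$ which
holds for some presentation of the monoid.
\end{corollary}
\begin{proof}
Given two canonical presentations, apply Theorem~\ref{thm_inclusion} to an
isomorphism between their monoids and to its inverse. The resulting
bijections of alphabets are mutually inverse, because letters are rigid, and
each carries relations to relations. This proves uniqueness. The other
claims now follow from Proposition~\ref{prop_exists}.
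\end{proof}

\begin{corollary}
It is decidable whether two finite $C(2)$ presentations define isomorphic
monoids. Moreover, if a monoid has a finite $C(2)$ presentation, then its
canonical presentation can be computed from any finite presentation of it.
\end{corollary}
\begin{proof}
For the first claim, compute both canonical presentations and try all
bijections between their alphabets. For the second, enumerate the finite
presentations of the monoid by Tietze transformations
\cite[Section~7.2]{Book93} until one satisfies $C(2)$, and apply
Proposition~\ref{prop_exists}.
\end{proof}

\section{Cancellativity}\label{sec_canc}

We need to know that a derivation without initial steps cannot exchange one
relation word at the start of a word for a different one. Allowing suffixes
of relation words in the statement makes it provable by a direct induction.
Related facts were obtained with overlap prefixes under $C(4)$ by Kambites
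\cite[Lemma~2]{K_word}, and from Remmers' theory of diagrams under $C(3)$ by
Shideler \cite[Lemma~3.1 and the proof of Theorem~3.4]{Shideler26}.

\begin{lemma}\label{lemma_key}
In a $C(3)$ presentation, let $r$ be a relation word, and let $s$ be a
suffix of a relation word. Suppose that $s$ is not a piece, and that for
some words $x$ and $y$ there is a derivation from $rx$ to $sy$ with no
initial step. Then $r = s$.
\end{lemma}
\begin{proof}
We use induction on the length of the derivation. It is enough to find a
common prefix of $r$ and $s$ which is not a piece. Such a word occurs in
just one place among the relation words, so $s$ must then be the suffix of
$r$ starting at position $0$.

Let $j \geq 1$ be the least position of a step, with $j = \infty$ if there
are no steps. The first $j$ letters never change. So if
$j \geq \min(|r|,|s|)$, the shorter of $r$ and $s$ is a common prefix, and
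it is not a piece.

Otherwise $r$ and $s$ have a common prefix $p$ of length $j$; write
$r = pt$. Stop the derivation just before its first step at position $j$,
and delete $p$ from the front of every word. This gives a shorter
derivation, with no initial step, from $tx$ to a word beginning with some
relation word $r'$. As $t$ is a proper suffix of $r$, we have $t \neq r'$ by
Lemma~\ref{lemma_basic}(i). The inductive hypothesis, applied to the reverse
of this derivation, therefore shows that $t$ is a piece. Since $r = pt$, the
condition $C(3)$ shows that $p$ is not.
\end{proof}

We can now prove the criterion, which for $C(4)$ presentations is
\cite[Theorem~4.2]{K_uniform}. The device of proving by induction that
cancellation does not lengthen derivations is classical; compare Adian
\cite{Adian66} and Garside \cite{Garside69}.

\begin{theorem}\label{thm_canc}
The monoid defined by a $C(3)$ equivalence presentation $\presar$ is left
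cancellative if and only if the two sides of every non-trivial relation
begin with different letters.
\end{theorem}
\begin{proof}
If $(au,av) \in \scrR$ with $a \in \scrA$ and $u \neq v$, then $u$ is rigid
by Lemma~\ref{lemma_basic}(i). Thus $au \equiv av$ but $u \not\equiv v$.

Now assume the condition on first letters. We show by induction on $n$ that,
for all words $p$, $u$ and $v$,
$$pu \equiv_n pv \quad \text{implies} \quad u \equiv_n v.$$
Since $p$ can be cancelled one letter at a time, we may suppose that it is a
letter. Take a derivation from $pu$ to $pv$ of length at most $n$. If it has
no initial step, delete $p$ throughout and we are done.

Otherwise it has at least two initial steps, since each of them changes the
first letter and no other step does. Two successive initial steps enclose a
segment
$$r_1 x \ \to \ r x \ \to \cdots \to \ s y \ \to \ r_2 y,$$
where $(r_1,r)$ and $(s,r_2)$ lie in $\scrR$ and the $k < n$ middle steps
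are not initial. Lemma~\ref{lemma_key} gives $r = s$. Hence $x \equiv_k y$
by the inductive hypothesis, and $(r_1,r_2) \in \scrR$ by transitivity, so
that
$$r_1 x \ \equiv_1 \ r_2 x \ \equiv_k \ r_2 y.$$
The $k+2$ steps of the segment can thus be replaced by at most $k+1$. It
follows that $pu \equiv_{n-1} pv$, and the inductive hypothesis gives
$u \equiv_{n-1} v$.
\end{proof}

Reversing all words preserves $C(3)$, so right cancellativity is
characterised in the same way by last letters.

\begin{corollary}
Left, right and two-sided cancellativity are decidable in polynomial time
for monoids given by finite $C(3)$ presentations. For a strongly $C(3)$
presentation, the criterion of Theorem~\ref{thm_canc} applies directly to
the given relations.
\end{corollary}
\begin{proof}
Form the equivalence closure and compare first and last letters. When no
relation word is repeated, the closure adds only trivial relations and
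relations with their sides exchanged.
\end{proof}

Finally, $C(3)$ cannot be weakened to $C(2)$ in Theorem~\ref{thm_canc}.
Consider
$$\langle a,b,c,d,e,f,g,h \mid (ab,cd),\ (ce,af),\ (dg,eh) \rangle.$$
Its six relation words are distinct and of equal length, so it is strongly
$C(2)$. In its equivalence closure, the sides of each non-trivial relation
begin with different letters. Nevertheless
$$abg \ \to \ cdg \ \to \ ceh \ \to \ afh,$$
while $bg$ is rigid and so is not equivalent to $fh$.

\begin{thebibliography}{99}

\bibitem{Adian66}
S.~I. Adian.
Defining relations and algorithmic problems for groups and semigroups.
\textit{Trudy Mat. Inst. Steklov.}, 85, 1966.

\bibitem{Book93}
R.~V. Book and F.~Otto.
\textit{String-Rewriting Systems}.
Springer, 1993.

\bibitem{Dehornoy18}
P.~Dehornoy.
A cancellativity criterion for presented monoids.
arXiv:1802.04607, 2018.

\bibitem{Garside69}
F.~A. Garside.
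The braid group and other groups.
\textit{Quart. J. Math. Oxford (2)}, 20:235--254, 1969.

\bibitem{Guba94}
V.~S. Guba.
Conditions for embeddability of semigroups in groups.
\textit{Math. Notes}, 56:763--769, 1994.

\bibitem{Higgins92}
P.~M. Higgins.
\textit{Techniques of Semigroup Theory}.
Oxford University Press, 1992.

\bibitem{K_word}
M.~Kambites.
Small overlap monoids I: the word problem.
\textit{J. Algebra}, 321:2187--2205, 2009.

\bibitem{K_note}
M.~Kambites.
A note on the definition of small overlap monoids.
arXiv:0910.4511, 2009.

\bibitem{K_uniform}
M.~Kambites.
Uniform decision problems and abstract properties of small overlap monoids.
arXiv:0910.4857, 2009.

\bibitem{Kashintsev92}
E.~V. Kashintsev.
Small cancellation conditions and embeddability of semigroups in groups.
\textit{Internat. J. Algebra Comput.}, 2:433--441, 1992.

\bibitem{Remmers71}
J.~H. Remmers.
\textit{Some algorithmic problems for semigroups: a geometric approach}.
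PhD thesis, University of Michigan, 1971.

\bibitem{Remmers80}
J.~H. Remmers.
On the geometry of semigroup presentations.
\textit{Adv. in Math.}, 36:283--296, 1980.

\bibitem{Shideler26}
M.~Shideler.
Non-amenability of small overlap semigroups.
arXiv:2611.33430, 2026.

\bibitem{Weiss09}
U.~Weiss.
From small-overlap conditions to automatic semigroups.
arXiv:0902.3776, 2009.

\end{thebibliography}

\end{document}
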